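# A Reshaped Bootstrap for Neural Networks Trained with Weight Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a consistent estimator of the sampling distribution of the predictions of an overparameterized ReLU network with one hidden layer, trained by least squares with weight decay. Both layers are trained, the number of covariates is arbitrary, the weight decay may have the minimax optimal order, and the errors may be heteroskedastic and non-Gaussian. The method carries the reshaping idea of Cattaneo, Jansson and Nagasawa (2020) to an infinite-dimensional problem and requires no limiting distribution. The resulting confidence intervals have asymptotically exact coverage outside a vanishing fraction of evaluation points. We also show that the ordinary bootstrap misestimates the bias, and that no equally short intervals can be uniformly valid at every point.

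## 1. Introduction

Barron (1994) showed that a neural network with one hidden layer can estimate a regression function at a rate whose exponent does not deteriorate with the number of covariates. The estimation theory that grew out of this work now covers overparameterized ReLU networks trained with weight decay. Such training solves a convex problem over functions (Neyshabur, Tomioka and Srebro, 2015; Bach, 2017). In dimension $d$, its mean squared error attains the minimax rate $n^{-(d+3)/(2d+3)}$ over the associated function class up to logarithms, which no linear smoother does (Parhi and Nowak, 2023; see also Siegel and Xu, 2024; Yang and Zhou, 2024).

Inference has not kept pace. Error bars for network predictions have been computed by the bootstrap at least since Tibshirani (1996). Yet for the estimator just described we know of no limiting distribution, and no consistent approximation to the sampling distribution, when $d\ge2$. The weights are not identified, the number of active neurons grows with $n$, and their locations are chosen by the same noise whose effect is to be measured. This paper supplies a consistent approximation.

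The starting point is an idea of Cattaneo, Jansson and Nagasawa (2020, 2024). In cube root problems, they split the criterion function into a centered process and a drift. The bootstrap reproduces the first but not the second, so they keep the process and insert a separately estimated drift. Their drift is a polynomial obtained from a limit theorem. Here the drift depends on the whole regression function, and we replace the limit theorem by a finite-sample bound on the effect of reshaping it. The bound is used twice: to compare the bootstrap with the original problem, and to prove the anti-concentration that exact coverage requires.

Other approaches to inference with networks address different questions. White (1989) and Franke and Neumann (2000) treat a fixed number of identified neurons. Chen and White (1999) and Farrell, Liang and Misra (2021) treat functionals estimable at rate $\sqrt n$. Wu and Politis (2024) and Meng and Li (2025) replace the estimator by an average of networks trained on subsamples. Franssen and Szabó (2022) and Madrid Padilla et al. (2024) obtain lower bounds on the coverage of enlarged sets. Our results concern the predictions of a single network trained on the full sample, and the limiting coverage equals the nominal level.

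Several ingredients have precedents. With squared loss, our procedure can be computed as a wild bootstrap around an oversmoothed pilot, a device of Härdle and Marron (1991). Related recenterings appear in Sen, Banerjee and Woodroofe (2010), Chatterjee and Lahiri (2011) and Tran et al. (2026). Austern and Syrgkanis (2020) study the ordinary bootstrap without asymptotic normality, under stability conditions. Cattaneo et al. (2025) use changes of drift to prove continuity of finite-dimensional argmax distributions. Coverage at most evaluation points, rather than all, is in the tradition of Nychka (1988), Hall and Horowitz (2013) and Cai, Low and Ma (2014).

Section 2 explains the construction and Section 3 states the results. Section 4 gives examples, Section 5 concludes, and Section 6 contains the proofs.

## 2. Heuristics

Let $(y_i,x_i)$, $i=1,\dots,n$, be a random sample from
$$y=f_0(x)+\varepsilon,\qquad \mathbb E[\varepsilon|x]=0,$$
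where $x$ has law $\mu$ on the closed unit ball $\mathbb B\subset\mathbb R^d$. Write $X=(x_1,\dots,x_n)$. For vectors, and for functions evaluated at $X$, let $\langle u,v\rangle_n=n^{-1}\sum_iu_iv_i$ and $\|u\|_n^2=\langle u,u\rangle_n$. Training minimizes
$$\frac12\|y-f\|_n^2+\frac{\lambda_n}2\sum_{j=1}^m(a_j^2+|w_j|^2),\qquad f(x)=p(x)+\sum_{j=1}^ma_j(w_j'x-b_j)_+. \tag{1}$$
The unpenalized term $p$ ranges over a space $\mathcal P$. This consists of the constants or, if there is a skip connection, of the affine functions. Everything below applies to both cases.

For $\theta=(w,b)\in\Theta=\mathbb S^{d-1}\times[-1,1]$, put $\varphi_\theta(x)=(w'x-b)_+$. The variation seminorm is
$$V(f)=\min\Big\{|\nu|(\Theta): f=p+\int\varphi_\theta\,d\nu(\theta)\text{ on }\mathbb B,\ p\in\mathcal P\Big\},$$
where $\nu$ ranges over signed measures. Every network satisfies $V(f)\le\sum_j|a_j||w_j|\le\frac12\sum_j(a_j^2+|w_j|^2)$. Conversely, by Carathéodory's theorem, any $f$ with $V(f)<\infty$ agrees on $X$ with a network that has at most $n+1$ neurons and $\frac12\sum_j(a_j^2+|w_j|^2)\le V(f)$. For $m\ge n+1$, therefore, (1) has the same minimum as the convex criterion
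$$\tfrac12\|y-f\|_n^2+\lambda_nV(f), \tag{2}$$
and a network within $\delta$ of the minimum of (1) is within $\delta$ of the minimum of (2).

If $\hat f_n$ minimizes (2), its error $\hat g_n=\hat f_n-f_0$ maximizes $G_n(g)+Q_n(g;f_0)$, where
$$G_n(g)=\langle\varepsilon,g\rangle_n,\qquad Q_n(g;f)=-\tfrac12\|g\|_n^2-\lambda_n\{V(f+g)-V(f)\}.$$
Given $X$, the process $G_n$ is centered and the drift $Q_n(\cdot;f_0)$ is non-random.

Let $\hat\varepsilon_i=y_i-\hat f_n(x_i)$ and $\varepsilon_i^*=z_i\hat\varepsilon_i$, where the $z_i$ are standard normal and independent of each other and of the data. The ordinary wild bootstrap retrains on the responses $\hat f_n(x_i)+\varepsilon_i^*$. Its error maximizes
$$G_n^*(g)+Q_n(g;\hat f_n),\qquad G_n^*(g)=\langle\varepsilon^*,g\rangle_n.$$
The process $G_n^*$ turns out to be an accurate substitute for $G_n$. The difficulty lies in the drift, which is continuous in $f$ with respect to $V$. The estimator is not consistent in that seminorm. Indeed, $V$ bounds the total mass of the Hessian up to a constant, and a network is piecewise affine, so $V(\hat f_n-f_0)\ge c\int_{\mathbb B}|\nabla^2f_0|$ for smooth $f_0$.

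We therefore keep $G_n^*$ and reshape the drift, setting
$$\tilde g_n^*\in\operatorname*{argmax}_g\,\{G_n^*(g)+Q_n(g;\tilde f_n)\}, \tag{3}$$
where $\tilde f_n$ is close to $f_0$ in $V$. For a given noise vector, replacing $f_0$ by $\tilde f_n$ moves the maximizer by at most $\{2\lambda_nV(\tilde f_n-f_0)\}^{1/2}$ in $\|\cdot\|_n$. Under optimal weight decay the estimation error has order $\lambda_n^{1/2}$, so consistency of $\tilde f_n$ in $V$ is enough.

Closeness of maximizers gives closeness of distribution functions only if the error has no approximate atoms. To see that it has none, split Gaussian noise into a smooth component $v$ and an independent remainder, and regard $v$ as part of the regression function. This is again a reshaping of the drift. If $v$ is smooth enough, then $\lambda_nV(v)$ is much smaller than $\|v\|_n^2$, and $v$ passes through training almost unchanged. The error then contains an independent Gaussian summand of its own order.

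## 3. Main Result

Define
$$\bar\lambda_n=n^{-\frac{d+3}{2d+3}},\qquad\underline\lambda_n=n^{-\frac12-\frac1{d+2}}\sqrt{\log n}.$$
The first is the minimax optimal order of weight decay, and $\underline\lambda_n=o(\bar\lambda_n)$ for every $d\ge1$.

**Condition WD (Weight Decay).** The dimension $d$ is fixed and, for some constant $C_0$:

(i) $\mu$ has a density on $\mathbb B$ with values in $[1/C_0,C_0]$.

(ii) $\mathbb E[\varepsilon^2|x]\ge1/C_0$ and $\mathbb E[\varepsilon^4|x]\le C_0$.

(iii) $V(f_0)\le C_0$.

(iv) $\lambda_n$ is non-random, $\lambda_n=O(\bar\lambda_n)$, and $\lambda_n/\underline\lambda_n\to\infty$.

Subject to these bounds, the distribution of $(y,x)$ may change with $n$. Neither the density nor the conditional variance needs to be continuous.

Three scales are associated with $\lambda_n$:
$$h_n=(n\lambda_n^2)^{1/3},\qquad\rho_n=(nh_n^d)^{-1/2},\qquad R_n=\rho_n^2/\lambda_n=(\bar\lambda_n/\lambda_n)^{(2d+3)/3}.$$
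They are an effective bandwidth, the order of the estimation error, and a bound on the order of its seminorm. When $\lambda_n\asymp\bar\lambda_n$, we have $\rho_n^2\asymp\bar\lambda_n$ and $R_n\asymp1$.

Let $\mathbb P^*$ denote probability given the data, and put
$$F_x(t)=\mathbb P[\hat g_n(x)\le t\,|\,X],\qquad F_x^*(t)=\mathbb P^*[\tilde g_n^*(x)\le t].$$
With $q_a^*(x)=\inf\{t:F_x^*(t)\ge a\}$ and $\alpha\in(0,1)$, the confidence interval is
$$\mathsf{CI}_n(x)=\big[\hat f_n(x)-q^*_{1-\alpha/2}(x),\ \hat f_n(x)-q^*_{\alpha/2}(x)\big].$$

**Theorem 1.** *Let Condition WD hold, and let $\tilde f_n$ be an estimator with $V(\tilde f_n-f_0)=o_{\mathbb P}(R_n)$. Assume that $\hat f_n$ and $\tilde g_n^*$ attain the optimal values of (2) and (3) up to $o_{\mathbb P}(\rho_n^2)$. Then*
$$\int\sup_t|F_x^*(t)-F_x(t)|\,d\mu(x)\to_{\mathbb P}0, \tag{4}$$
$$\int\big|\mathbb P[f_0(x)\in\mathsf{CI}_n(x)]-(1-\alpha)\big|\,d\mu(x)\to0, \tag{5}$$
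$$\mu\{x:f_0(x)\in\mathsf{CI}_n(x)\}\to_{\mathbb P}1-\alpha. \tag{6}$$
*At an independent point $x\sim\mu$, the ratio of the length of $\mathsf{CI}_n(x)$ to $\rho_n$ and its reciprocal are both $O_{\mathbb P}(1)$.*

Because the absolute value in (5) is inside the integral, overcoverage in one region cannot offset undercoverage in another. Statement (6) concerns the sample actually observed: its intervals cover the regression function at a fraction close to $1-\alpha$ of future inputs.

The procedure uses only the original training routine.

*Step 1.* Train the network to obtain $\hat f_n$ and the residuals $\hat\varepsilon_i$.

*Step 2.* Compute $\tilde f_n$, for instance as in Section 3.1.

*Step 3.* Retrain with the same $\lambda_n$ on the responses $\tilde f_n(x_i)+z_i\hat\varepsilon_i$. Subtracting $\tilde f_n$ from the result gives $\tilde g_n^*$.

*Step 4.* Obtain the quantiles $q_a^*(x)$ from independent runs of Step 3.

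### 3.1 Estimation of the Drift

Let $K$ be an infinitely differentiable probability density supported in $\mathbb B$, and define
$$S_\tau f(x)=\int f\big((1-\tau)x+\tau t\big)K(t)\,dt.$$
Thus $S_\tau\hat f_n$ averages the trained network over small perturbations of its input. Let $\mathcal V_0$ be the closure, under $V$, of the restrictions to $\mathbb B$ of functions in $C_c^\infty(\mathbb R^d)$.

**Lemma 1.** *Let Condition WD hold and let $\hat f_n$ be as in Theorem 1. Assume that $f_0$ is a fixed element of $\mathcal V_0$, or that $\lambda_n=o(\bar\lambda_n)$. If $\tau_n\to0$ and $n\tau_n^{2d+3}\to\infty$, then $V(S_{\tau_n}\hat f_n-f_0)=o_{\mathbb P}(R_n)$.*

The requirement on $\tau_n$ does not involve the smoothness of $f_0$.

### 3.2 Two Negative Results

Without reshaping, the bootstrap fails even when it draws errors from their true law. Let $f_0=0$ and let the errors be standard normal and independent of $X$. The fitted values of an exact minimizer are odd functions of the errors, so they are unbiased. Let $\hat f_n^*$ minimize (2) for the responses $\hat f_n(x_i)+z_i$, and let $B_n=\mathbb E^*[\hat f_n^*]-\hat f_n$ be the bootstrap estimate of bias at the design points.

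**Proposition 1.** *In this setting, under Condition WD, $\liminf_n\mathbb E\|B_n\|_n^2/\rho_n^2>0$.*

The ordinary bootstrap thus reports a bias of the same order as the whole estimation error, when there is none. After reshaping, the squared norm of the reported bias is at most $2\lambda_nV(\tilde f_n)=o_{\mathbb P}(\rho_n^2)$, by Lemma 2 below.

The next result applies to arbitrary data-dependent intervals $I_n(x)$, with lengths $|I_n(x)|$.

**Proposition 2.** *Let $\mu$ be uniform, let the errors be standard normal and independent of $X$, and let $\alpha<1/2$. Infima and suprema are over $\{f:V(f)\le1\}$. There is $c>0$ such that, for all large $n$:*

*(a) If $\inf_f\int\mathbb P_f[f(x)\in I_n(x)]\,d\mu(x)\ge1-\alpha$, then $\sup_f\int\mathbb P_f[|I_n(x)|\ge c\bar\lambda_n^{1/2}]\,d\mu(x)\ge c$.*

*(b) At any $x$ with $\inf_f\mathbb P_f[f(x)\in I_n(x)]\ge1-\alpha$, we have $\mathbb P_{f=0}[|I_n(x)|\ge cn^{-3/(2d+6)}]\ge c$.*

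Condition WD(iv) implies $\rho_n=o(n^{-3/(2d+6)})$. By (b), intervals of length $O(\rho_n)$ can be valid uniformly in $f$ only if an exceptional set of points, depending on $f$, is allowed.

## 4. Examples

### 4.1 Barron Functions

Suppose $f_0(x)=\operatorname{Re}\int e^{it'x}d\pi(t)$ for a complex measure with $\int(1+|t|^2)\,d|\pi|(t)<\infty$. Formula (10) below gives $V(\cos(t'x+c))\le|t|+2|t|^2$. Truncating $\pi$ therefore approximates $f_0$ in $V$ by smooth functions, and $f_0\in\mathcal V_0$.

Theorem 1 and Lemma 1 apply with $\lambda_n$ equal to any positive multiple of $\bar\lambda_n$, so no undersmoothing is needed. The intervals have length of order $n^{-(d+3)/(4d+6)}$, which is $o(n^{-1/4})$ in every dimension.

### 4.2 Uniform Inference

If $\lambda_n=o(\bar\lambda_n)$, then $R_n\to\infty$ and even $\tilde f_n=0$ is admissible. The reshaped bootstrap then trains on pure noise. Since Theorem 1 allows sequences of distributions, (4)–(6) hold for exact minimizers uniformly over all distributions satisfying Condition WD(i)–(iii). This includes regression functions that are themselves finite networks.

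The length exceeds the lower bound of Proposition 2(a) by the factor $(\bar\lambda_n/\lambda_n)^{d/3}$, which may diverge arbitrarily slowly.

### 4.3 Class Probabilities

Let $y\in\{0,1\}$, with $f_0(x)=\mathbb P[y=1|x]$ bounded away from zero and one. The errors are discrete, skewed and heteroskedastic, and they satisfy Condition WD(ii). Theorem 1 gives intervals for the class probabilities estimated by a network trained with squared loss.

### 4.4 Trend Filtering

When $d=1$ and $\mathcal P$ consists of the affine functions, $V(f)$ is the total variation of $f'$. Then (2) defines the piecewise linear locally adaptive spline of Mammen and van de Geer (1997), whose fitted values are those of $\ell_1$ trend filtering (Kim et al., 2009). The class $\mathcal V_0$ contains every function with an absolutely continuous derivative.

## 5. Conclusion

Reshaping the drift yields asymptotically exact inference for shallow networks trained with weight decay, without any knowledge of a limiting distribution. The results concern approximate global minimizers and make no claim about whether a particular algorithm finds one. The proof uses the convexity of (2), so it does not cover deeper networks. It also leaves open whether the estimation error is asymptotically normal for $d\ge2$, and whether the intervals are valid at every prescribed point when $f_0$ is smooth.

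## 6. Proofs

We first collect the tools, then couple both noise vectors to Gaussian ones, and then prove anti-concentration. Symmetrization, contraction, Dudley's entropy bound and Gaussian concentration are used in their standard forms (Ledoux and Talagrand, 1991).

### 6.1 Preliminaries

We drop most subscripts $n$ and put $s=(d+3)/2$. Constants $c,C$ depend only on $d$, $C_0$ and fixed auxiliary functions. Condition WD(iv) gives, for large $n$,
$$\lambda=h^{3/2}n^{-1/2}=\rho h^s,\qquad h=O(n^{-1/(2d+3)}),\qquad nh^{d+3}\ge n^{d/(3d+6)}.$$
Consequently,
$$1/R=O(1),\quad\lambda=o(\rho),\quad\rho=o(R),\quad R/\sqrt n=o(\rho),\quad\rho/\sqrt n=o(\lambda). \tag{7}$$
Call a random function $u$ *tame* if $\|u\|_n^2+\lambda V(u)=O_{\mathbb P}(\rho^2)$. Sums and differences of tame functions are tame.

For $e\in\mathbb R^n$, let $\Lambda(g;f,e)=\langle e,g\rangle_n+Q_n(g;f)$. A function $g$ maximizes $\Lambda(\cdot;f,e)$ exactly when $f+g$ minimizes (2) for the responses $f(x_i)+e_i$. Fix a measurable rule for selecting a minimizing network, and write $g[f,e]$ for the corresponding maximizer.

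**Lemma 2 (reshaping inequality).** *If $g_k$ maximizes $\Lambda(\cdot;f_k,e^k)$ for $k=1,2$, then*
$$\|g_1-g_2\|_n^2\le\langle e^1-e^2,g_1-g_2\rangle_n+2\lambda V(f_1-f_2). \tag{8}$$
*If $g$ maximizes $\Lambda(\cdot;f,e)$ up to $\delta$, then $\|g-g[f,e]\|_n^2\le2\delta$ and*
$$\tfrac12\|g\|_n^2+\lambda V(g)\le\langle e,g\rangle_n+2\lambda V(f)+\delta. \tag{9}$$

*Proof.* By strong concavity, $\Lambda(g_k;f_k,e^k)-\Lambda(g;f_k,e^k)\ge\frac12\|g-g_k\|_n^2$ for every $g$. This gives the bound by $2\delta$. Apply it with $(k,g)=(1,g_2)$ and $(2,g_1)$, add, and use $|V(f_1+g)-V(f_2+g)|\le V(f_1-f_2)$ to obtain (8). Finally, (9) follows from $\Lambda(0;f,e)=0$ and $V(f+g)\ge V(g)-V(f)$. ∎

Fix $\chi\in C^\infty(\mathbb R^d)$ with values in $[0,1]$, positive on $(0,1)^d$ and zero elsewhere. For disjoint open cubes $t_k+(0,\ell)^d$ with $\ell\le1$, put $\chi_k(x)=\chi((x-t_k)/\ell)$. The Sobolev embedding in the next lemma is known (Mao, Siegel and Xu, 2024).

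**Lemma 3.** *For $u\in C_c^\infty(\mathbb R^d)$, $V(u)\le C\|u\|_{H^s}$. In particular, $V(\sum_kc_k\chi_k)\le C\ell^{-3/2}(\sum_kc_k^2)^{1/2}$.*

*Proof.* For a smooth univariate $U$ and $|t|\le1$,
$$U(t)=U(-1)+U'(-1)(t+1)_++\int_{-1}^1U''(b)(t-b)_+\,db. \tag{10}$$
Hence $V(U(w'\cdot))\le C(\|U'\|_{L^2}+\|U''\|_{L^2})$ when $|w|=1$. Writing $\mathcal F$ for the Fourier transform, inversion in polar coordinates gives
$$u(x)=\int_{\mathbb S^{d-1}}U_w(w'x)\,dw,\qquad U_w(t)=\frac1{2(2\pi)^d}\int_{\mathbb R}\mathcal Fu(rw)|r|^{d-1}e^{irt}\,dr.$$
By Plancherel's identity, $\int\|U_w^{(j)}\|_{L^2}^2dw=C\int|\mathcal Fu(t)|^2|t|^{d-1+2j}dt$ for $j=1,2$. The first claim follows by Cauchy–Schwarz.

Since the cubes are disjoint, $\|\sum_kc_k\chi_k\|_{H^j}\le C_j\ell^{d/2-j}(\sum_kc_k^2)^{1/2}$ for integers $j\ge0$. Interpolation extends this to $j=s$. ∎

Extend the definition of $\varphi_\theta$ to all $\theta\in\mathbb R^{d+1}$. Let $\mathcal E$ be the event that $\sup_{\mathbb B}|p|\le C\|p\|_n$ for all affine $p$, and that
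$$n^{-1}\#\{i:|w'x_i-b|\le t\}\le Ct\quad\text{whenever }|\theta|_\infty=1,\ t\ge n^{-2/3}. \tag{11}$$
For suitable $C$, $\mathbb P[\mathcal E]\to1$. The first property follows from the law of large numbers. For the second, either $|w|\ge1/2$, or $|b|=1$ and $|w'x-b|\ge1/2$ on $\mathbb B$. Each slab therefore has $\mu$-measure at most $Ct$. Chernoff's inequality and a union bound over dyadic $t$ and a $1/n$-net of $\theta$ then give (11).

Let $\mathcal U=\{\int_\Theta\varphi_\theta\,d\nu:|\nu|(\Theta)\le1\}$ and $\|e\|_*=\sup_{\theta\in\Theta}|\langle e,\varphi_\theta\rangle_n|$. The functions $1$ and $w'x$ equal $\frac12(\varphi_{(w,-1)}\pm\varphi_{(-w,-1)})$ on $\mathbb B$. On $\mathcal E$, the unpenalized part of any $u$ is bounded by $C\{V(u)+\|u\|_n\}$. Thus, on $\mathcal E$,
$$u\in C\{V(u)+\|u\|_n\}\,\mathcal U,\qquad|\langle e,u\rangle_n|\le C\|e\|_*\{V(u)+\|u\|_n\}. \tag{12}$$

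For a non-random 1-Lipschitz function $H$ with $H(0)=0$, symmetrization and two applications of contraction give
$$\mathbb E\sup_{u\in r\mathcal U}\Big|\frac1n\sum_iH(u(x_i))-\int H(u)\,d\mu\Big|\le\frac{Cr}{\sqrt n}. \tag{13}$$
By (7), (12) and (13), every tame $u$ satisfies
$$\int|u|\,d\mu\le\|u\|_n+o_{\mathbb P}(\rho). \tag{14}$$

**Lemma 4.** *Given $X$, let $\xi\in\mathbb R^n$ be centered Gaussian with covariance at most $CI$. Fix $\kappa>0$. On $\mathcal E$ and for large $n$, with conditional probability at least $1-\exp\{-c(\kappa h)^{-d}\}$,*
$$|\langle\xi,u\rangle_n|\le C\kappa^{3/2}\lambda V(u)+C\kappa^{-d/2}\rho\|u\|_n\quad\text{for all }u. \tag{15}$$

*Proof.* We first adapt the argument of Siegel and Xu (2024) to show that the covering numbers of $\mathcal U$ satisfy
$$\log N(\epsilon,\mathcal U,\|\cdot\|_n)\le C\epsilon^{-2d/(d+3)},\qquad C/n\le\epsilon\le1. \tag{16}$$
By homogeneity, it suffices to treat the absolutely convex hull of $\{\varphi_\theta:|\theta|_\infty=1\}$. These parameters form $2(d+1)$ cubes of dimension $d$. On each cube, let $I_j$ be multilinear interpolation in $\theta$ on the grid of mesh $2^{-j}$, and let $I_{-1}=0$.

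The error $\varphi_\theta(x)-I_j\varphi_\theta(x)$ is bounded by $C2^{-j}$ and vanishes unless $|w'x-b|\le C2^{-j}$. By (11), its empirical norm is at most $C2^{-3j/2}$ as long as $2^{-j}\ge n^{-2/3}$. At the last such level it is at most $C/n$.

Since $I_jI_{j-1}=I_{j-1}$, the increment $(I_j-I_{j-1})\varphi_\theta$ is a convex combination of the errors $\varphi_\vartheta-I_{j-1}\varphi_\vartheta$ at grid points $\vartheta$ of level $j$. Up to an error $C/n$, then, $\mathcal U\subset\sum_j\mathcal U_j$, where $\mathcal U_j$ is the convex hull of a symmetric set of $N_j\asymp2^{jd}$ vectors of norm at most $C2^{-3j/2}$.

Averaging $m_j$ randomly drawn vertices (Maurey's argument) covers $\mathcal U_j$ at radius $C2^{-3j/2}m_j^{-1/2}$ by at most $\binom{N_j+m_j}{m_j}$ points. For an integer $J\ge0$, choose
$$m_j=2^{Jd+4(J-j)}\quad(j\le J),\qquad m_j=\lfloor2^{Jd-2(j-J)}\rfloor\quad(j>J),$$
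and use the single point $0$ when $m_j=0$. In every case the radius is at most $C2^{-Js}2^{-|j-J|/2}$. Apply $\binom{a+b}{a}\le\{e(1+b/a)\}^a$, with $a=N_j$ for $j\le J$ and $a=m_j$ otherwise. The logarithm of the number of points is then at most $C2^{Jd}2^{-|j-J|}(1+|j-J|)$. Summing over $j$ gives radius $C2^{-Js}$ and entropy $C2^{Jd}$, which proves (16).

Now put $\delta=(\kappa h)^s$ and $Z=\sup\{|\langle\xi,u\rangle_n|:V(u)\le1,\ \|u\|_n\le\delta\}$. By (12), (16) and Dudley's bound truncated at $C/n$,
$$\mathbb E[Z|X]\le C/n+Cn^{-1/2}\delta^{3/(d+3)}\le C\kappa^{3/2}\lambda.$$
Each variable in the supremum has variance at most $C\delta^2/n$. Gaussian concentration therefore gives $Z\le C\kappa^{3/2}\lambda$ with the stated probability. By homogeneity, $|\langle\xi,u\rangle_n|\le Z\{V(u)+\|u\|_n/\delta\}$, which is (15). ∎

**Corollary 1.** *If $\xi$ is as in Lemma 4, $\|e-\xi\|_*=o_{\mathbb P}(\lambda)$ and $V(f)=O_{\mathbb P}(R)$, then any $g$ that maximizes $\Lambda(\cdot;f,e)$ up to $o_{\mathbb P}(\rho^2)$ is tame.*

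*Proof.* Take $\kappa$ small in (15) and use (12). With probability tending to one, $\langle e,u\rangle_n\le\frac12\lambda V(u)+C\rho\|u\|_n$ for all $u$. Insert this in (9). ∎

### 6.2 Gaussian Coupling

Let $\sigma_i^2=\mathbb E[\varepsilon_i^2|x_i]$ and $\Sigma=\operatorname{diag}(\sigma_i^2)$. We use the following result (Rio, 2009; Bobkov, 2018). If $S$ is a sum of independent centered variables $e_i$ and has variance $\sigma^2$, then its quantile coupling with $T\sim N(0,\sigma^2)$ satisfies
$$\mathbb E(S-T)^2\le C\sigma^{-2}\sum_i\mathbb Ee_i^4. \tag{17}$$

**Lemma 5.** *On an extension of the probability space there are vectors $\xi$ and $\xi^*$, with law $N(0,\Sigma)$ given $X$ and given the data, respectively, such that*
$$\|\varepsilon-\xi\|_*=O_{\mathbb P}(\underline\lambda_n),\qquad\|\varepsilon^*-\xi^*\|_*=O_{\mathbb P}(\underline\lambda_n+\rho/\sqrt n).$$
*Both bounds are $o_{\mathbb P}(\lambda)$.*

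*Proof.* Partition the design points into at most $Cr^{-d}$ nonempty blocks $A$, using cubes of side $r=n^{-1/(d+2)}$. Choose a point $x_A$ in each block, let $A(i)$ be the block containing $i$, and put $\sigma_A^2=\sum_{i\in A}\sigma_i^2$.

Take $e=\varepsilon$ and condition on $X$, or take $e=\varepsilon^*$ and condition on the data. Independently across blocks, couple $S_A=\sum_{i\in A}e_i$ to $T_A\sim N(0,\sigma_A^2)$ by quantiles. Then draw $(\xi_i)_{i\in A}$ from the Gaussian conditional law given that its sum is $T_A$. The vector $\xi$ has law $N(0,\Sigma)$, and
$$n\langle e-\xi,\varphi_\theta\rangle_n=\sum_A(S_A-T_A)\varphi_\theta(x_A)+\sum_i(e_i-\xi_i)\{\varphi_\theta(x_i)-\varphi_\theta(x_{A(i)})\}.$$
Apply symmetrization and contraction to the first sum. In the second, the terms in braces are bounded by $Cr$ and are $C$-Lipschitz in $\theta$. Apply symmetrization and Dudley's bound separately to its $e$ and $\xi$ parts. With conditional expectations throughout, we get
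$$n\,\mathbb E\|e-\xi\|_*\le C\Big\{\sum_A\mathbb E(S_A-T_A)^2\Big\}^{1/2}+Cr\sqrt{\log n}\,\Big\{n+\sum_i\mathbb Ee_i^2\Big\}^{1/2}. \tag{18}$$

For $e=\varepsilon$, (17) gives $\mathbb E(S_A-T_A)^2\le C$, and the first claim follows. Corollary 1 then shows that $\hat g$ is tame.

For $e=\varepsilon^*$, the variable $S_A$ is Gaussian with standard deviation $|\hat\varepsilon|_A$, the Euclidean norm of the residuals in the block. Since $\hat\varepsilon=\varepsilon-\hat g$ on the design,
$$\sum_A\mathbb E^*(S_A-T_A)^2=\sum_A(|\hat\varepsilon|_A-\sigma_A)^2\le2\sum_A(|\varepsilon|_A-\sigma_A)^2+2n\|\hat g\|_n^2.$$
Moreover, $\mathbb E[(|\varepsilon|_A-\sigma_A)^2|X]\le\operatorname{Var}(|\varepsilon|_A^2|X)/\sigma_A^2\le C$. The display is therefore $O_{\mathbb P}(r^{-d}+n\rho^2)$. As $\|\hat\varepsilon\|_n=O_{\mathbb P}(1)$, (18) gives the second claim. The last assertion follows from Condition WD(iv) and (7). ∎

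### 6.3 Anti-Concentration

Let $g^\circ=g[f_0,\xi]$, which is tame by Corollary 1, and define
$$\Gamma_x(\eta)=\sup_t\mathbb P\big[|g^\circ(x)-t|\le\eta\rho\,\big|\,X\big].$$

**Lemma 6.** $\displaystyle\lim_{\eta\downarrow0}\limsup_n\mathbb E\int\Gamma_x(\eta)\,d\mu(x)=0.$

*Proof.* Fix $L\ge1$, and put $\ell=Lh$ and $\omega=(n\ell^d)^{-1/2}=L^{-d/2}\rho$. Consider the cubes of a grid of side $\ell$ that lie in $\mathbb B$. They miss a set of $\mu$-measure $O(\ell)$. Define
$$\omega_k^{-2}=\sum_i\frac{\chi_k(x_i)^2}{\sigma_i^2},\qquad\zeta_k=\omega_k^2\sum_i\frac{\chi_k(x_i)\xi_i}{\sigma_i^2},\qquad v=\sum_k\zeta_k\chi_k.$$
Since $n\ell^d$ grows polynomially, Bernstein's inequality and a union bound give $c\omega\le\omega_k\le C\omega$ for all $k$, with probability tending to one. We work on this event.

Given $X$, the $\zeta_k$ are independent $N(0,\omega_k^2)$ variables, and
$$\operatorname{Cov}(\zeta_k,\xi_i)=\omega_k^2\chi_k(x_i)=\operatorname{Cov}(\zeta_k,v(x_i)).$$
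Hence the vector $\xi^\perp$ with entries $\xi_i-v(x_i)$ is conditionally independent of $(\zeta_k)$ and has covariance at most $\Sigma$. By Lemma 3,
$$\lambda\,\mathbb E[V(v)|X]\le C\lambda\ell^{-s}\omega=CL^{-3/2}\omega^2. \tag{19}$$

The pairs $(f_0,\xi)$ and $(f_0+v,\xi^\perp)$ generate the same responses. Therefore $g^\circ-v$ maximizes $\Lambda(\cdot;f_0+v,\xi^\perp)$. Put $g^\perp=g[f_0,\xi^\perp]$. By (8),
$$g^\circ=v+g^\perp+u,\qquad\|u\|_n^2\le2\lambda V(v).$$
Corollary 1 and (19) show that $u$ is tame. For $\gamma>0$, Markov's inequality, (14) and (19) then give
$$\limsup_n\mathbb E\,\mu\{|u|>\gamma\omega\}\le CL^{-3/4}/\gamma.$$

For $x$ in cube $k$, the variable $v(x)=\zeta_k\chi_k(x)$ is conditionally independent of $g^\perp(x)$ and has density at most $C/(\omega\chi_k(x))$. It follows that
$$\Gamma_x(\eta)\le\mathbb P[|u(x)|>\gamma\omega\,|\,X]+\min\Big\{1,\frac{C(\gamma+\eta L^{d/2})}{\chi_k(x)}\Big\}.$$
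Integrating,
$$\limsup_n\mathbb E\int\Gamma_x(\eta)\,d\mu\le\frac{CL^{-3/4}}\gamma+C\int_{(0,1)^d}\min\Big\{1,\frac{C(\gamma+\eta L^{d/2})}{\chi(t)}\Big\}\,dt.$$
Let $\eta\downarrow0$, then $L\to\infty$, and then $\gamma\downarrow0$. ∎

### 6.4 Proof of Theorem 1

*Proof of (4).* Put $g^{\circ*}=g[f_0,\xi^*]$. By Lemma 5 and Corollary 1, the functions $\hat g$, $g[f_0,\varepsilon]$, $\tilde g^*$, $g[\tilde f,\varepsilon^*]$ and $g^{\circ*}$ are all tame. By (8) and (12),
$$\|g[\tilde f,\varepsilon^*]-g^{\circ*}\|_n^2\le\|\varepsilon^*-\xi^*\|_*\,O_{\mathbb P}(R)+2\lambda V(\tilde f-f_0)=o_{\mathbb P}(\rho^2).$$
In the same way, $\|g[f_0,\varepsilon]-g^\circ\|_n^2=o_{\mathbb P}(\rho^2)$. Lemma 2 transfers these bounds to the approximate maximizers, and (14) yields
$$\int|\hat g-g^\circ|\,d\mu+\int|\tilde g^*-g^{\circ*}|\,d\mu=o_{\mathbb P}(\rho). \tag{20}$$

Let $F_x^\circ$ be the distribution function of $g^\circ(x)$ given $X$. It is also that of $g^{\circ*}(x)$ given the data. Hence, for every $\eta>0$,
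$$\Delta_x:=\sup_t|F_x^*(t)-F_x^\circ(t)|\le\mathbb P^*[|\tilde g^*(x)-g^{\circ*}(x)|>\eta\rho]+\Gamma_x(\eta).$$
By (20) and Lemma 6, $\mathbb E\int\Delta_x\,d\mu\to0$. The same argument applies with $F_x$ in place of $F_x^*$, and (4) follows.

*Proof of (5).* Fix small $\delta,\eta>0$, and let $q_a=q_a(x)$ be the $a$-quantile of $F_x^\circ$. Let $\mathcal B$ be the random set of $x$ at which $\Delta_x>\delta$ or $|\hat g(x)-g^\circ(x)|>\eta\rho$. Then $\mathbb E\mu(\mathcal B)\to0$, and $q_{a-\delta}\le q_a^*\le q_{a+\delta}$ outside $\mathcal B$. Define
$$J_x^+=[q_{\alpha/2-\delta}-\eta\rho,\ q_{1-\alpha/2+\delta}+\eta\rho],\qquad J_x^-=[q_{\alpha/2+\delta}+2\eta\rho,\ q_{1-\alpha/2-\delta}-2\eta\rho].$$
Let $\psi_x^\pm(t)=\{1-\operatorname{dist}(t,J_x^\pm)/(\eta\rho)\}_+$, with $\psi_x^-=0$ if $J_x^-$ is empty. These functions depend on the data only through $X$. Outside $\mathcal B$,
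$$\psi_x^-(g^\circ(x))\le\mathbf 1\{f_0(x)\in\mathsf{CI}_n(x)\}\le\psi_x^+(g^\circ(x)). \tag{21}$$
By the definitions of the quantiles and of $\Gamma_x$,
$$\big|\mathbb E[\psi_x^\pm(g^\circ(x))|X]-(1-\alpha)\big|\le2\delta+2\Gamma_x(\eta). \tag{22}$$
Take expectations, integrate over $x$, and let $n\to\infty$ and then $\delta,\eta\downarrow0$. Lemma 6 gives (5).

*Proof of (6).* For either sign, let $T(e)=\int\psi_x^\pm(g[f_0,e](x))\,d\mu(x)$. By (21) and (22), it suffices to prove that $T(\xi)-\mathbb E[T(\xi)|X]\to_{\mathbb P}0$.

Fix $M$ and let $\mathcal A=\{e:g[f_0,e]\in MR\,\mathcal U\}$. By (8), the map $e\mapsto g[f_0,e]$ is 1-Lipschitz for $\|\cdot\|_n$. Together with (13), this gives
$$|T(e)-T(e')|\le(\|e-e'\|_n+D)/(\eta\rho),\qquad e,e'\in\mathcal A,$$
where $D=o_{\mathbb P}(\rho)$ depends only on $X$. When $\mathcal A$ is nonempty, define
$$\bar T(e)=\inf_{e'\in\mathcal A}\{T(e')+\|e-e'\|_n/(\eta\rho)\}.$$
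This function is within $D/(\eta\rho)$ of $T$ on $\mathcal A$, and it is $1/(\eta\rho)$-Lipschitz everywhere. The Gaussian Poincaré inequality gives
$$\operatorname{Var}(\bar T(\xi)|X)\le C/(n\eta^2\rho^2)=Ch^d/\eta^2\to0.$$
By tameness and (12), $\limsup_n\mathbb P[\xi\notin\mathcal A]\to0$ as $M\to\infty$. Thus $T(\xi)-T(\xi')\to_{\mathbb P}0$ for a conditionally independent copy $\xi'$. Since $0\le T\le1$, the claim follows.

*Length.* By (14), $\tilde g^*(x)=O_{\mathbb P}(\rho)$ at an independent $x\sim\mu$, so its conditional quantiles are $O_{\mathbb P}(\rho)$. If the interval has length at most $\eta\rho$, then $1-\alpha\le\Gamma_x(\eta)+2\Delta_x$. By Lemma 6, the limiting probability of this event tends to zero with $\eta$. ∎

### 6.5 Proof of Lemma 1

The operator $S_\tau$ preserves $\mathcal P$. It maps each $\varphi_\theta$ to an average of functions $(1-\tau)(w'x-\tilde b)_+$ with $\tilde b\in\mathbb R$. Hence $V(S_\tau f)\le V(f)$.

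For $f\in C_c^\infty$, we have $S_\tau f\to f$ in $H^s$, so $V(S_\tau f-f)\to0$ by Lemma 3. The bound $V(S_\tau f)\le V(f)$ extends this convergence to $\mathcal V_0$. If instead $\lambda=o(\bar\lambda_n)$, then $V(S_\tau f_0-f_0)\le2C_0=o(R)$. It remains to bound $V(S_\tau\hat g)$.

Let $t=\lambda\sqrt n$, and apply (13) to the tame function $\hat g$ with $H(a)=\frac12\min(a^2/t,|a|)$. This gives
$$\int H(\hat g)\,d\mu\le\|\hat g\|_n^2/t+O_{\mathbb P}(R/\sqrt n)=O_{\mathbb P}(R/\sqrt n).$$
Write $\hat g=u_1+u_2$ with $u_1=\hat g\,\mathbf 1\{|\hat g|\le t\}$, and extend both parts by zero outside $\mathbb B$. By Condition WD(i),
$$\|u_1\|_{L^2}=O_{\mathbb P}(\rho),\qquad\|u_2\|_{L^1}=O_{\mathbb P}(R/\sqrt n).$$
For $\tau\le1/2$, the operator $S_\tau$ is a convolution followed by a bounded dilation. Lemma 3 and Young's inequality give
$$V(S_\tau\hat g)\le C\tau^{-s}\|u_1\|_{L^2}+C\tau^{-s-d/2}\|u_2\|_{L^1}=R\cdot O_{\mathbb P}\big((h/\tau)^s+(n\tau^{2d+3})^{-1/2}\big).$$
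For $\tau=\tau_n$ this is $o_{\mathbb P}(R)$. ∎

### 6.6 Proof of Proposition 1

All expectations in this proof are restricted to $\mathcal E$. Let
$$g=\hat f,\qquad g'=g[0,z],\qquad g^*=\hat f^*-\hat f,\qquad u=g^*-g'.$$
Given $X$, the design values of $g$ and $g'$ are independent, identically distributed and centered. Also, $V(g)$ and $V(g')$ have the same law, since all minimizers of (2) have the same seminorm.

By (9), the quantity $\|\cdot\|_n^2+\lambda V(\cdot)$ for each of these functions is at most $C(\|\varepsilon\|_n^2+\|z\|_n^2)$. The exceptional events in Lemma 4 have superpolynomially small probability, so they contribute $o(\rho^2)$ to all expectations below. By (9) and (15), each of these quantities therefore has expectation $O(\rho^2)$.

Suppose that $\mathbb E\|B\|_n^2=o(\rho^2)$ along a subsequence. Let $\Psi(y)$ be the minimum of (2). This Moreau envelope is convex, and its gradient with respect to $\langle\cdot,\cdot\rangle_n$ is the residual vector, which is a firmly nonexpansive function of $y$. The gradient equals $z-g^*$ at $g+z$ and $z-g'$ at $z$. Hence
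$$\|u\|_n^2\le\langle g'-g^*,g\rangle_n,\qquad\Psi(g+z)-\Psi(z)\le\langle z-g^*,g\rangle_n.$$
Both right sides have expectation $-\mathbb E\langle B,g\rangle_n=o(\rho^2)$. Thus $\mathbb E\|u\|_n^2=o(\rho^2)$, and (15) with $\kappa\downarrow0$ gives
$$\mathbb E|\langle\varepsilon,u\rangle_n|+\mathbb E|\langle z,u\rangle_n|=o(\rho^2).$$
On the other hand,
$$\Psi(g+z)-\Psi(z)=\langle g'-z,u\rangle_n+\tfrac12\|u\|_n^2+\lambda V(\hat f^*)-\lambda V(g').$$
It follows that $\lambda\mathbb EV(\hat f^*)\le\lambda\mathbb EV(g)+o(\rho^2)$.

Now use $\hat f^*/\sqrt2=(g+g'+u)/\sqrt2$ as a competitor for the noise $(\varepsilon+z)/\sqrt2$, which has the law of $\varepsilon$. Comparing expected criterion values,
$$\mathbb E\big[\langle\varepsilon,g\rangle_n-\tfrac12\|g\|_n^2-\lambda V(g)\big]\ge\mathbb E\big[\langle\varepsilon,g\rangle_n-\tfrac12\|g\|_n^2-\lambda V(g)/\sqrt2\big]-o(\rho^2).$$
So $\lambda\mathbb EV(g)=o(\rho^2)$. Then (9) and (15), with $\kappa\to\infty$, give $\mathbb E\|g\|_n^2=o(\rho^2)$. The function $g^\circ=g[0,\varepsilon]$ has the same design values as $g$, so $\int|g^\circ|\,d\mu=o_{\mathbb P}(\rho)$ by (14). This contradicts Lemma 6. ∎

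### 6.7 Proof of Proposition 2

By Pinsker's inequality, the total variation distance between $\mathbb P_f$ and $\mathbb P_{f'}$ is at most $\sqrt n\,\|f-f'\|_{L^2(\mu)}$. Let $\gamma>0$ be small.

(a) Take the grid cubes of side $\ell=n^{-1/(2d+3)}$ inside $\mathbb B$, and let $f_\iota=\gamma\bar\lambda_n^{1/2}\sum_k\iota_k\chi_k$ for signs $\iota_k$. Lemma 3 gives $V(f_\iota)\le C\gamma\le1$.

Flipping $\iota_k$ changes the law of the data by at most $C\gamma$ in total variation. Where $\chi_k(x)\ge\gamma$, it changes $f_\iota(x)$ by at least $2\gamma^2\bar\lambda_n^{1/2}$, so a shorter interval covers at most one of the two values. Averaging over signs and over $x$,
$$1-\alpha\le\tfrac12+C\gamma+\mu\Big\{\sum_k\chi_k<\gamma\Big\}+\sup_f\int\mathbb P_f\big[|I_n(x)|\ge\gamma^2\bar\lambda_n^{1/2}\big]\,d\mu.$$
The third term on the right tends to zero as $n\to\infty$ and then $\gamma\downarrow0$. This proves (a).

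(b) Let $\chi_1$ correspond to the cube of side $\ell=n^{-1/(d+3)}$ centered at $x$, and put $f=\gamma\ell^{3/2}\chi_1$. Again $V(f)\le C\gamma\le1$, and the distance between $\mathbb P_f$ and $\mathbb P_0$ is at most $C\gamma$. With $\mathbb P_0$-probability at least $1-2\alpha-C\gamma$, the interval therefore contains both $0$ and $f(x)\ge c\gamma n^{-3/(2d+6)}$. ∎
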